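\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fdb}{Fa\`a di Bruno}

\title{Special Divisors, Fa\`a di Bruno Polynomials,\\ and Obstructions in KP Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Falqui, Reina and Zampa showed that, for generic Krichever data, the \Fdb\ recursion is the cocycle condition for deforming a line bundle together with its sections. We treat any integral curve, any torsion-free sheaf and any direction in the Jacobian. The recursion remains a cocycle condition and its iterates still span the Krichever subspace, but sections may now be obstructed. We classify the obstructions. Let $N$ be the rank of the sheaf times the degree of the polar divisor of the direction. The orders of obstruction form a partition with at most $N$ parts equal to $m$ or $m+1$, for each $m$. These are the partitions of the Rogers--Ramanujan--Gordon identities, and all of them occur, already for line bundles on smooth curves. For the first KP flow in rank one we compute the order of obstruction of every section. The orders which occur on a given pointed curve are exactly its Weierstrass gaps.
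\end{abstract}

\section{Introduction}

This paper removes the genericity assumptions from the cohomological interpretation of the \Fdb\ polynomials, and classifies the obstructions which then appear. The interpretation is due to Falqui, Reina and Zampa \cite[Prop.~3.7]{FRZ}. They take a smooth curve of genus $g$, a non-Weierstrass point $p$, and a non-special divisor $D$ of degree $g$ not containing $p$. They prove that the recursion
\begin{equation}\label{fdb}
h^{(j+1)}=\partial_xh^{(j)}+h\,h^{(j)},\qquad h^{(0)}=1,
\end{equation}
is the cocycle condition, in the hypercohomology of Welters \cite{We}, for deforming sections of $\cO(D+jp)$ along the first KP flow. The $h^{(j)}$ form a basis of the associated point of the Grassmannian. There are two reasons to go further.

\smallskip\noindent
a) Their argument uses the vanishing of $H^1$, which makes every section deformable. But KP orbits do meet the theta divisor, and there a section may deform only to finite order.

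\smallskip\noindent
b) For vector bundles, for the higher flows, and for other directions in the Jacobian, the iterates of one section no longer suffice. An orbit may even lie inside the theta divisor.

\smallskip
Let then $F$ be a torsion-free sheaf of rank $r$ on an integral projective curve $C$. We deform it by the transition function $e^{x\alpha}$, where $\alpha$ has polar divisor $Z$, and we call $N=r\deg Z$ the \emph{level}. The \emph{obstruction order} of a section is the largest $m$ such that it lifts modulo $x^m$. The finite orders, counted with multiplicity, form the \emph{obstruction partition} of $F$. It is the list of elementary divisors of $H^1$ along the flow. Our analysis rests on three observations.

\smallskip\noindent
1) The \Fdb\ step trades one order in $x$ for one pole. A section which lifts modulo $x^m$ lifts modulo $x^{m+1}$ once a pole along $Z$ is allowed.

\smallskip\noindent
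2) The same holds for linear forms on $H^1$. The two statements are linked by Riemann--Roch, in which a twist by $Z$ contributes $N$.

\smallskip\noindent
3) In rank one and at a single point, the leading part of the lifting problem is a problem of polynomial interpolation.

\smallskip
Call $\ell_1\ge\ell_2\ge\cdots\ge\ell_d>0$ a \emph{Gordon partition of level $N$} if $\ell_i\ge\ell_{i+N}+2$ for $i\le d-N$. Equivalently, for each $m$ at most $N$ parts equal $m$ or $m+1$. The results are as follows.

\begin{itemize}
\item[I.] \emph{For all data, \eqref{fdb} is the cocycle condition for $N$ holomorphic sections. Their iterates are a basis of the Krichever subspace for small $x\neq0$. At $x=0$ they still span it, with a finite number of relations which we determine} (Theorem~\ref{thm:basis}).
\item[II.] \emph{The obstruction partitions of level $N$ are exactly the Gordon partitions of level $N$. The elementary divisors of $F$ and $F(Z)$ strictly interlace, and every interlacing pair of partitions occurs} (Theorems~\ref{thm:gordon} and~\ref{thm:converse}).
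\item[III.] \emph{Let $N=1$, $Z=p$. Let $a_1<a_2<\cdots$ and $b_1<b_2<\cdots$ be the vanishing orders at $p$ of the sections of $F$ and of its Serre dual. A section vanishing to order $a_i$ has obstruction order $a_i+b_i+1$. The finite orders which occur on $(C,p)$ are exactly the Weierstrass gaps} (Theorem~\ref{thm:hooks} and Corollary~\ref{cor:gaps}).
\end{itemize}

The situation of \cite{FRZ} is the case in which $N=1$ and the obstruction partitions of all the twists $F(kp)$ are empty.

That the moving sections form a $\mathcal D$-module goes back to Sato, Nakayashiki \cite{Na1} and Rothstein \cite{Ro}. Ben-Zvi and Nevins \cite{BN} described the whole multicomponent Grassmannian by such modules, and the part of I concerning $x\ne0$ is in substance their picture in \Fdb\ form. The blow-up of KP solutions on the lower strata was studied in \cite{AvM}.

For $N=1$ and $\chi(F)=0$, the \emph{sum} of the obstruction orders is the vanishing order of the tau function along the flow. It was computed by Segal and Wilson \cite[Prop.~8.6]{SW}; see also \cite{Fay,BV}. The individual numbers $a_i+b_i+1$ are hook lengths of the gap partition. They appear in Nakayashiki's refinement of Riemann's singularity theorem \cite[\S3.2]{Na2}, where they are shown to be gaps, and in the Giambelli expansions of \cite{NOS}. They are also the sizes of the Jordan blocks at Wilson's fixed points in the Calogero--Moser space \cite[Prop.~6.11]{Wi}, which is the closest precedent for III. Excluding the partitions $(1,1)$ and $(2,1)$ at level one amounts to the fact that the osculating cone at a double point of the theta divisor contains the canonical curve \cite{KS}.

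The main new result is II. We know of no earlier classification of obstruction orders for higher flows, arbitrary directions or higher rank. Gordon's identities occur in a different count on moduli of framed sheaves in \cite{BF}.

Section~\ref{sec2} fixes the setting, and Section~\ref{sec3} contains the theorems and their proofs. Section~\ref{sec4} applies them to elliptic curves and their covers. The standard facts on deformations that we use are explained in Appendix~\ref{app}.

\section{\Fdb\ polynomials, Krichever data and the Grassmannian}\label{sec2}

Throughout, $C$ is an integral projective curve over $\C$ of arithmetic genus $g$, and $F$ is a torsion-free coherent sheaf of rank $r\ge1$. Let $Z\ne0$ be an effective divisor supported at smooth points. Let $U_0$ be a union of small discs centred at these points, and $U_1=C\setminus Z$. We fix a meromorphic function $\alpha$ on $U_0$ with polar divisor $Z$, and put $N=r\deg Z$.

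Every non-zero class in $H^1(C,\cO)$ is represented by such an $\alpha$, since $H^1(C,\cO(Z))=0$ for large $Z$. On a smooth curve, the classes with poles bounded by $Z$ form the linear span of $Z$ in canonical space. So the level measures on which secant variety the direction lies. We shall use the following facts.

\smallskip\noindent
{\bf a)} Let $\cH$ be the space of formal meromorphic germs of $F$ along $Z$, and $\cH_k$ the subspace of those with poles bounded by $kZ$. As $\alpha^{-1}$ is a local equation of $Z$, a choice of basis gives
\[
\cH=\C((\alpha^{-1}))^N,\qquad \cH_k=\alpha^k\,\C[[\alpha^{-1}]]^N .
\]
The Krichever map assigns to $F$ the point $W=\bigcup_kH^0(C,F(kZ))\subset\cH$ of the $N$-component Sato Grassmannian.

\smallskip\noindent
{\bf b)} Let $X$ be a small disc with coordinate $x$. Twisting $F$ by the transition function $e^{x\alpha}$ gives a sheaf $\cF$ on $C\times X$, with fibres $F_x$ and $F_0=F$. A section of $\cF(kZ)$ is a pair $(f_0,f_1)$ of sections of $F(kZ)$ over $U_0\times X$ and $U_1\times X$ with $f_1=e^{x\alpha}f_0$. If $z^{-1}$ is a coordinate at $p$, the choice $Z=np$, $\alpha=z^n$ gives the $n$-th KP flow.

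\smallskip\noindent
{\bf c)} The Welters cocycle condition for such a section is
\begin{equation}\label{cocycle}
e^{-x\alpha}\partial_xf_1=\partial_xf_0+\alpha f_0 .
\end{equation}
It says that $\nabla(f_0,f_1):=\big((\partial_x+\alpha)f_0,\ \partial_xf_1\big)$ is a section of $\cF((k+1)Z)$.

\smallskip\noindent
{\bf d)} Let $R=\C\{x\}$. Let $M_k$ and $Q_k$ be the stalks at $0$ of the zeroth and first direct images of $\cF(kZ)$ on $X$. The module $M_k$ is free of finite rank, and
\[
Q_k\cong\bigoplus_{i=1}^{h^1(F(kZ))}R/(x^{\ell_i}),\qquad \infty\ge\ell_1\ge\ell_2\ge\cdots\ge1,\qquad x^\infty:=0 .
\]
The $\ell_i$ are the \emph{exponents} of $F(kZ)$. We extend the sequence by zeros. The finite non-zero exponents form the \emph{obstruction partition}. We write $c_k(m)$ for the number of exponents which are $\ge m$, for $m\geq 1$.

\smallskip\noindent
{\bf e)} Put $R_m=\C[x]/(x^m)$. The sections of $\cF(kZ)$ modulo $x^m$ form the space
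\[
\Gamma_k(m)=\{f\in W\otimes R_m:\ e^{-x\alpha}f\in\cH_k\otimes R_m\}.
\]
Their values $f(0)$ form the space $B_k(m)$ of sections of $F(kZ)$ which \emph{lift modulo $x^m$}. Dually, let $\cH^*$ be the algebraic dual of $\cH$. Let $B_k^*(m)$ be the space of values $\phi(0)$ of those $\phi\in\cH^*\otimes R_m$ which vanish on $W$ and on $e^{x\alpha}\cH_k$. Then
\begin{equation}\label{dims}
\dim B_k(m)=\chi(F)+kN+c_k(m),\qquad \dim B_k^*(m)=c_k(m).
\end{equation}
A section in $B_k(m)\setminus B_k(m+1)$ has \emph{obstruction order} $m$. By \eqref{dims}, the multiplicity of $m$ in the obstruction partition is $\dim B_k(m)/B_k(m+1)$. A section lying in all the $B_k(m)$ has order $\infty$. It is then the value at $0$ of an element of $M_k$.

\section{Obstructions and the \Fdb\ recursion relation}\label{sec3}

We begin with the recursion itself. For sections $\sigma_\nu\in M_{k_\nu}$, $\nu=1,\dots,N$, we write $\sigma_\nu^{(j)}=\nabla^j\sigma_\nu$. Let $G$ be the $N\times N$ matrix whose columns are the expansions of their components $f_0$. Then
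\[
\det G=\Delta(x)\,\alpha^{k_1+\dots+k_N}+\text{lower powers of }\alpha .
\]

\begin{theorem}\label{thm:basis}
For all data $(C,F,Z,\alpha)$ there are integers $k_\nu$ and sections $\sigma_\nu\in M_{k_\nu}$, $\nu=1,\dots,N$, with $\Delta\not\equiv0$, such that the following hold on a small disc $X$.

\noindent a) The cocycle conditions for the $\sigma_\nu^{(j)}$ are the recursion \eqref{fdb} for
\[
h=\alpha+G^{-1}\partial_xG,\qquad h^{(j)}=G^{-1}(\partial_x+\alpha)^jG .
\]
b) For $x\ne0$ and every $k$, the $\sigma_\nu^{(j)}(x)$ with $k_\nu+j\le k$ are a basis of $H^0(C,F_x(kZ))$.

\noindent c) The $\sigma_\nu^{(j)}(0)$ span $W$. The space of linear relations among them has dimension $\rho=\operatorname{ord}_0\Delta$.

\noindent d) $\rho=0$ if and only if no section of any $F(kZ)$ is obstructed.
\end{theorem}

\begin{proof}
Let $\lc_k:M_k\to R^N$ be the coefficient of $\alpha^k$ in $f_0$, and $I_k$ its image. There is an exact sequence
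\begin{equation}\label{les}
0\to M_{k-1}\to M_k\xrightarrow{\lc_k}R^N\to Q_{k-1}\to Q_k\to0 .
\end{equation}
We have $M_k=0$ for $k\ll0$. After shrinking $X$ there is a $k^*$ with $H^1(F_x(kZ))=0$ for all $k\ge k^*$ and $x\in X$. Since $\lc_{k+1}\circ\nabla=\lc_k$, the $I_k$ increase from $0$ to $R^N$.

Let $\bar I_k$ be the saturation of $I_k$ in $R^N$. For each $k$, lift to $M_k$ a basis of the free module $I_k/(I_k\cap\bar I_{k-1})$. This gives $N$ sections in all, and these are the $\sigma_\nu$. The matrix of their leading coefficients is block triangular with respect to the $\bar I_k$. Hence $\Delta\not\equiv0$ and
\begin{equation}\label{rho}
\rho=\sum_k\operatorname{length}\ \bar I_k/(I_k+\bar I_{k-1}).
\end{equation}
Shrink $X$ so that $\Delta(x)\ne0$ for $x\neq 0$. Then $G$ is invertible there.

a) The components $f_0$ of the $\sigma_\nu^{(j)}$ are the columns of $Gh^{(j)}$. So \eqref{cocycle} reads $Gh^{(j+1)}=(\partial_x+\alpha)(Gh^{(j)})=G(h\,h^{(j)}+\partial_xh^{(j)})$.

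b) For $x\ne0$ the $\sigma_\nu^{(j)}(x)$ of a given pole order $k_\nu+j$ have independent leading coefficients. So all the $\sigma_\nu^{(j)}(x)$ are independent, and the pole order of a linear combination is the largest one occurring in it. The number of those with $k_\nu+j\le k$ is $\sum_{i\le k}\rk I_i=\rk M_k$. For $k\ge k^*$ this equals $h^0(F_x(kZ))$. The claim follows for $k\ge k^*$, and then for all $k$ by the remark on pole orders.

c) Put $M=\bigcup_kM_k$, so that $M/xM=W$. Let $M'\subset M$ be the free $R$-submodule with basis $\{\sigma_\nu^{(j)}\}$. By the count just made, $T=M/M'$ is a torsion module. The operator $\nabla$ acts on $T$, and $[\nabla,x]=1$. By Kashiwara's lemma (Appendix~\ref{app}), $x$ is surjective on $T$ and $T=\C[\nabla]\otimes T^0$, where $T^0=\ker(x|T)$. The snake lemma gives
\[
0\to T^0\to M'/xM'\to W\to0 .
\]
So the $\sigma^{(j)}_\nu(0)$ span $W$, and the relations form $T^0$.

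Filter $T$ by the finite-dimensional spaces $T_k=M_k/(M'\cap M_k)$. For large $k$, the quotient $T_k/T_{k-1}$ is $R^N$ modulo the span of the leading coefficients of the $\sigma_\nu$. It has dimension $\rho$, and $\nabla$ maps it isomorphically onto the next quotient. Thus $T$ is a finitely generated $\C[\nabla]$-module of rank $\rho$, and $\dim T^0=\rho$.

d) By \eqref{rho} and induction on $k$, $\rho=0$ if and only if every $I_k$ is saturated. By \eqref{les}, $Q_{k-1}$ is an extension of $Q_k$ by $R^N/I_k$, and $Q_k=0$ for $k\ge k^*$. So every $I_k$ is saturated if and only if every $Q_k$ is torsion-free.
\end{proof}

\begin{rem}
For $N=1$ we have $h=\alpha+\Delta'/\Delta+O(\alpha^{-1})$. If $\rho=0$ we may divide $\sigma_1$ by $\Delta$, and we get the normalization of \cite{FRZ}.
\end{rem}

We now turn to the obstructions. The next lemma contains observations 1) and 2) of the Introduction.

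\begin{lem}\label{lem:trade}
For all $k$ and all $m\ge1$,
\[
B_k(m)\subset B_{k+1}(m+1),\qquad B^*_{k+1}(m)\subset B^*_k(m+1).
\]
\end{lem}

\begin{proof}
Represent an element of $\Gamma_k(m)$ by $f\in W[x]$. Write $u=e^{-x\alpha}f=\sum_ju_jx^j$, so that $u_j\in\cH_k$ for $j<m$. The polynomial $\tilde f=f-\frac xm\partial_xf$ lies in $W[x]$, and $\tilde f(0)=f(0)$. By \eqref{cocycle}, with $u_{-1}=0$,
\[
e^{-x\alpha}\tilde f=u-\frac xm(\partial_x+\alpha)u
=\sum_j\Big[\Big(1-\frac jm\Big)u_j-\frac1m\,\alpha u_{j-1}\Big]x^j .
\]
The term $u_m$ has dropped out. So the coefficients with $j\le m$ lie in $\cH_{k+1}$, and $f(0)\in B_{k+1}(m+1)$.

For the second inclusion let $\phi\in\cH^*[x]$ vanish on $W$, and write $\phi\circ e^{x\alpha}=\sum_j\psi_jx^j$. Suppose that $\psi_j$ vanishes on $\cH_{k+1}$ for $j<m$. Then $\tilde\phi=\phi-\frac xm\partial_x\phi$ vanishes on $W$, has $\tilde\phi(0)=\phi(0)$, and satisfies
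\[
\tilde\phi\circ e^{x\alpha}=\sum_j\Big[\Big(1-\frac jm\Big)\psi_j+\frac1m\,\psi_{j-1}\circ\alpha\Big]x^j .
\]
As $\alpha\cH_k=\cH_{k+1}$, the coefficients with $j\le m$ vanish on $\cH_k$.
\end{proof}

For $a,b\in\{0,1,\dots,\infty\}$ we write $a\succ b$ if $a>b$, or $a=b=0$, or $a=b=\infty$.

\begin{theorem}\label{thm:gordon}
For all data $(C,F,Z,\alpha)$, the exponents $\ell_i$ of $F$ and $\ell'_i$ of $F(Z)$ satisfy
\begin{equation}\label{interlace}
\ell_i\succ\ell'_i\succ\ell_{i+N}\qquad(i\ge1).
\end{equation}
In particular the obstruction partition of $F$ is a Gordon partition of level $N$.
\end{theorem}

\begin{proof}
Take dimensions in Lemma~\ref{lem:trade} with $k=0$. By \eqref{dims}, for all $m\ge1$,
\[
c_1(m)\le c_0(m+1),\qquad c_0(m)\le c_1(m+1)+N .
\]
The first inequality says that $\ell'_i\ge m$ implies $\ell_i\ge m+1$. The second says that $\ell_{i+N}\ge m$ implies $\ell'_i\ge m+1$. This is \eqref{interlace}. Together they give $c_0(m)-c_0(m+2)\le N$, and the left side is the number of parts equal to $m$ or $m+1$.
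\end{proof}

To compute obstruction orders, and to prove the converse of Theorem~\ref{thm:gordon}, we now take
\[
r=1,\qquad Z=np,\qquad\alpha=z^n .
\]
We trivialize $F$ at $p$, so that $\cH=\C((z^{-1}))$ and $\cH_0=\C[[z^{-1}]]$. Let $S\subset\mathbb Z$ be the set of degrees in $z$ of the non-zero elements of $W$. Let $a_1<\dots<a_{h^0}$ and $b_1<\dots<b_{h^1}$ be the vanishing orders at $p$ of the sections of $F$ and of $\mathcal Hom(F,\omega_C)$. Here $h^i=h^i(F)$, and we put $b_i=\infty$ for $i>h^1$. By Serre duality,
\begin{equation}\label{S}
S=\{-a_1,\dots,-a_{h^0}\}\cup\big(\mathbb Z_{\ge1}\setminus\{b_1+1,\dots,b_{h^1}+1\}\big).
\end{equation}
For an integer $\delta\le0$ put $e(\delta)=\lfloor-\delta/n\rfloor$. Let $\mu(\delta)$ be the $(e(\delta)+1)$-th smallest $j\ge1$ such that $\delta+nj\notin S$. If there are at most $e(\delta)$ such $j$, put $\mu(\delta)=\infty$.

\begin{lem}\label{lem:interp}
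Suppose that $\mu(\delta-1)\ge\mu(\delta)$ for all $\delta\le0$. Then every section of $F$ of degree $s$ has obstruction order $\mu(s)$.
\end{lem}

\begin{proof}
Give $x^jz^u$ the weight $u-nj$, so that $e^{-xz^n}$ has weight $0$. Let $\mathsf D$ be the forward difference operator. For any function $P$ on the non-negative integers,
\begin{equation}\label{newton}
e^{-xz^n}\sum_{j\ge0}P(j)\frac{x^j}{j!}z^{\delta+nj}
=\sum_{j\ge0}(\mathsf D^jP)(0)\frac{x^j}{j!}z^{\delta+nj}.
\end{equation}
For $\delta\le0$, the terms on the right with a pole at $p$ are those with $j>e(\delta)$. They vanish modulo $x^m$ exactly when $P$ agrees on $\{0,\dots,m-1\}$ with a polynomial of degree at most $e(\delta)$.

\emph{Upper bound.} Define $\Gamma^S(m)$ and $B^S(m)$ like $\Gamma_0(m)$ and $B_0(m)$, with $\operatorname{span}\{z^s:s\in S\}$ in place of $W$. They are graded by weight. Let $s\in S$, $s\le0$. By \eqref{newton}, $z^s\in B^S(m)$ if and only if some polynomial of degree at most $e(s)$ is non-zero at $0$ and vanishes at all $1\le j<m$ with $s+nj\notin S$. This holds if and only if $\mu(s)\ge m$. So $\dim B^S(m)=\beta(m)$, where
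\[
\beta(m)=\#\{s\in S:\ s\le0,\ \mu(s)\ge m\}.
\]
The sequence $0\to\Gamma_0(m-1)\xrightarrow{x}\Gamma_0(m)\to B_0(m)\to0$ is exact, and so is its analogue for $\Gamma^S$. The top-weight parts of the elements of $\Gamma_0(m)$ lie in $\Gamma^S(m)$ and span a space of dimension $\dim\Gamma_0(m)$. Therefore
\begin{equation}\label{upper}
\sum_{i\le m}\dim B_0(i)=\dim\Gamma_0(m)\le\dim\Gamma^S(m)=\sum_{i\le m}\beta(i).
\end{equation}

\emph{Lower bound.} Let $w\in W$ have degree $s\le0$, and let $m\le\mu(s)$ be finite. We correct $f=w$ step by step until the polar part of $e^{-xz^n}f$ vanishes modulo $x^m$. Suppose that this polar part has top weight $\delta\le s$, and that its part of weight $\delta$ is
\[
\sum_{e(\delta)<j<m}d_j\frac{x^j}{j!}z^{\delta+nj}.
\]
Choose $P$ with $(\mathsf D^jP)(0)=-d_j$ for $e(\delta)<j<m$. Since $\mu(\delta)\ge\mu(s)\ge m$, at most $e(\delta)$ integers $1\le j<m$ have $\delta+nj\notin S$. By subtracting a polynomial of degree at most $e(\delta)$, we can make $P$ vanish at these integers and at $0$.

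Now add $\sum_{j<m}P(j)\frac{x^j}{j!}w_{\delta+nj}$ to $f$, where $w_u\in W$ is monic of degree $u$. This leaves $f(0)$ unchanged. By \eqref{newton} it lowers the top weight of the polar part. Polar terms have weight at least $1-n(m-1)$, so the process ends, and $w\in B_0(m)$.

By monotonicity, the sections whose degree $s$ has $\mu(s)\ge m$ form, with $0$, a subspace of dimension $\beta(m)$. We have shown that it lies in $B_0(m)$. By \eqref{upper} it equals $B_0(m)$.
\end{proof}

\begin{theorem}\label{thm:hooks}
Let $r=1$, $Z=p$ and $\alpha=z$.

\noindent a) Every section of $F$ which vanishes at $p$ to order exactly $a_i$ has obstruction order $a_i+b_i+1$. So the obstruction partition has the parts $a_i+b_i+1$, $i\le\min(h^0,h^1)$.

\noindent b) Twist $F$ by a multiple of $p$ so that $\chi(F)=1$. Then the section $\sigma$ of Theorem~\ref{thm:basis} generates $M_0$, and $\rho=a_{h^0}$ is the largest vanishing order at $p$ of a section of $F$. For a constant $c\ne0$,
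\[
\sigma^{(j)}(0)=c\prod_{\gamma\notin S,\ \gamma>-\rho}(j-\rho-\gamma)\;z^{j-\rho}+\text{lower powers of }z .
\]
Hence the $\sigma^{(j)}(0)$ with $j-\rho\in S$ are a basis of $W$.
\end{theorem}

\begin{proof}
a) Here $\delta+\mu(\delta)$ is the $(1-\delta)$-th integer above $\delta$ which is not in $S$. It does not decrease when $\delta$ decreases, so Lemma~\ref{lem:interp} applies. By \eqref{S}, exactly $a_i-i+1$ integers in $(-a_i,0]$ are not in $S$. So the $(a_i+1)$-th integer above $-a_i$ not in $S$ is $b_i+1$, and $\mu(-a_i)=a_i+b_i+1$.

b) Put $a=a_{h^0}$. Since $h^0=h^1+1$, part a) shows that the unobstructed sections of $F$ form a line, namely those vanishing to order $a$. It also shows that $F(-p)$ has no non-zero unobstructed section. So $M_{-1}=0$, $M_0=R\sigma$, and $\sigma(0)$ has degree $-a$.

The Taylor series of the component $f_1$ of $\sigma$ is $\sum_j\sigma^{(j)}(0)x^j/j!$. Its top weight $\delta$ satisfies $-a\le\delta\le0$. By \eqref{newton}, its top-weight part is given by a non-zero polynomial $P$ of degree at most $-\delta$. This $P$ vanishes at every $j\ge0$ with $\delta+j\notin S$. The number of these $j$ is
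\[
1-\delta-\#(S\cap[\delta,0])+h^1,
\]
and it cannot exceed $-\delta$. This forces $\#(S\cap[\delta,0])=h^0$, so $\delta=-a$. There are then exactly $a$ such $j$, and they determine $P$ up to a scalar. This gives the formula and the basis, with $a$ in place of $\rho$. The basis omits exactly $a$ iterates, so $\rho=a$ by Theorem~\ref{thm:basis}c).
\end{proof}

\begin{cor}\label{cor:gaps}
An integer $m\geq 1$ is the obstruction order, along the first KP flow at $p$, of a section of some rank one torsion-free sheaf on $C$ if and only if $m$ is a Weierstrass gap at $p$. In particular, for $g\geq 1$, a section which lifts modulo $x^{2g}$ is unobstructed. If $p$ is not a Weierstrass point, lifting modulo $x^{g+1}$ suffices.
\end{cor}

\begin{proof}
A finite order has the form $\gamma-s$, with $s=-a_i\in S$ and $\gamma=b_i+1\notin S$. Multiplication by a function regular on $U_1$ preserves $W$. So no such function has a pole of order $\gamma-s$.

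Conversely, let $m$ be a gap and $S_0$ the Weierstrass semigroup. Consider
\[
\#(S_0\cap[0,k])-\#\big((k,m]\setminus S_0\big),\qquad 0\le k<m .
\]
This integer is $\le0$ for $k=0$, is $\ge0$ for $k=m-1$, and grows by one at each step. Choose $k$ where it vanishes, and let $i$ be the common value of its two terms. For $F=\cO(kp)$ the constant section vanishes to order $a_i=k$, and $b_i+1=m-k$. So it has obstruction order $m$.

Finally, gaps are at most $2g-1$, and at most $g$ at a non-Weierstrass point.
\end{proof}

For the converse of Theorem~\ref{thm:gordon} we need line bundles with prescribed $S$. If $\chi(F)=0$, the $a_i$ and $b_i$ are the Frobenius coordinates of a partition $\lambda$, the \emph{gap partition}, of size $|\lambda|=\sum_i(a_i+b_i+1)$. We use the pointed Brill--Noether theorem of Eisenbud and Harris \cite[Thm.~4.5]{EH}, in the form given in \cite[\S1]{Pf}:

\smallskip
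\emph{On a general smooth pointed curve of genus $g$, the line bundles of degree $g-1$ whose gap partition contains $\lambda$ form a locus of dimension $g-|\lambda|$. It is non-empty if and only if $|\lambda|\le g$.}

\smallskip\noindent
Adding a box to $\lambda$ lowers the dimension. So every $\lambda$ with $|\lambda|\le g$ is itself the gap partition of a line bundle.

\begin{theorem}\label{thm:converse}
Let $(C,p)$ be a general smooth pointed curve of genus $g$, and let $N\ge1$.

\noindent a) Let $\ell$ be a Gordon partition of level $N$ with $N|\ell|\le g$. There is a line bundle of degree $g-1$ whose exponents along the $N$-th KP flow are $\ell$.

\noindent b) Let $\ell,\ell'$ be partitions satisfying \eqref{interlace}, with $|\ell|\le g$. There is a vector bundle $F$ of rank $N$ with $\chi(F)=0$ such that $F$ and $F(p)$ have exponents $\ell$ and $\ell'$ along the first KP flow.
\end{theorem}

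\begin{proof}
a) List the parts in increasing order as $m_1\le\dots\le m_d$, so that $m_{i+N}\ge m_i+2$. Put
\[
\gamma_i=Nm_i-(i-1),\qquad 1\le i\le d .
\]
These integers are positive, because $m_i\ge2\lfloor(i-1)/N\rfloor+1$. They are distinct, because $\gamma_i\equiv1-i\pmod N$ and $\gamma_{i+N}\ge\gamma_i+N$. The set
\[
S=\{0,-1,\dots,1-d\}\cup\big(\mathbb Z_{\ge1}\setminus\{\gamma_1,\dots,\gamma_d\}\big)
\]
corresponds to a gap partition of size $\sum_i(i-1+\gamma_i)=N|\ell|\le g$. So it belongs to a line bundle $F$ of degree $g-1$.

We compute $\mu(1-i)$ for $n=N$ and $i\ge1$. Below, $u$ runs over the positive integers congruent to $i$ modulo $N$. Exactly $e(1-i)$ of them are smaller than $i$. The elements of $1-i+N\mathbb Z_{\ge1}$ outside $S$ are the $\gamma_u$ with $u\le d$, and the $1-u$ with $d<u<i$.

If $i\le d$, the $(e(1-i)+1)$-th of these is $\gamma_i$, so $\mu(1-i)=m_i$. If $i>d$, there are only $e(1-i)$ of them, so $\mu(1-i)=\infty$. Thus Lemma~\ref{lem:interp} applies, and the obstruction partition is $\ell$. Since $h^1(F)=d$, there are no other exponents.

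b) First let $N=1$. Take a line bundle $L$ with Frobenius coordinates $a_1<\dots<a_d$ and $b_1<\dots<b_d$. Theorem~\ref{thm:hooks}a) shows that the exponents of $L(p)$ and of $L$ are, alternately, the terms of
\[
b_1<a_1+b_1+1<a_1+b_2+1<a_2+b_2+1<\dots<a_d+b_d+1 ,
\]
where the first term is omitted if it is $0$. The successive differences $a_1+1$, $b_2-b_1$, $a_2-a_1,\dots$ are arbitrary positive integers, and $b_1\ge0$ is arbitrary. So every chain $\ell_1\succ\ell'_1\succ\ell_2\succ\cdots$ arises, from a gap partition of size $|\ell|$.

For general $N$, \eqref{interlace} splits into the $N$ chains $\ell_\nu\succ\ell'_\nu\succ\ell_{\nu+N}\succ\cdots$, $1\le\nu\le N$. Realize each by a line bundle, and take the direct sum.
\end{proof}

\begin{rem}
By Gordon's theorem \cite{Go}, the number of obstruction partitions of level $N$ and size $t$ therefore equals the number of partitions of $t$ into parts not congruent to $0$ or $\pm(N+1)$ modulo $2N+3$.
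\end{rem}

\begin{rem}
Let $C$ be smooth and $F$ a line bundle, and let $0\le q<h^0(F)$. The Brill--Noether scheme $\{h^0>q\}$ is cut out by minors of the cohomology complex. So its order of contact with the flow is the sum of the $h^0(F)-q$ smallest obstruction orders. By Theorem~\ref{thm:gordon} this is at least
\[
\sum_{i=1}^{h^0(F)-q}\big(2\lceil i/N\rceil-1\big).
\]
For the first KP flow it equals $\sum_{i\le h^0(F)-q}(a_i+b_i+1)$. The case $q=0$, $\chi(F)=0$ of this equality is the formula of Segal and Wilson.
\end{rem}

\begin{rem}
Theorem~\ref{thm:gordon} uses no expansion of the tau function. It applies when the orbit lies in the theta divisor. It also applies to the $n$-th flow when the gap partition has non-empty $n$-core, in which case the leading Schur function vanishes identically along the flow. On the other hand, for $N\ge2$ we give a closed formula for the exponents only under the hypothesis of Lemma~\ref{lem:interp}. Theorem~\ref{thm:converse} concerns one twist or two consecutive twists, and makes no claim about longer sequences.
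\end{rem}

\section{An example: elliptic curves and their covers}\label{sec4}

Let $C$ be an elliptic curve with uniformizing coordinate $w$ and origin $p$. Write $\varsigma,\zeta,\wp$ for the Weierstrass functions. Take $\alpha=z=\zeta(w)$ and $F=\cO(p)$. This is the one line bundle of degree $1$ which \cite{FRZ} must exclude, since its section vanishes at $p$. The generator of $M_0$ has components
\[
f_0=\frac{\varsigma(w-x)}{\varsigma(w)},\qquad
f_1=e^{x\zeta(w)}f_0=1-\frac{x^2}2\wp(w)+\frac{x^3}6\wp'(w)+\cdots .
\]
So $\Delta=-\varsigma(x)$, $\rho=1$, and $h=\zeta(w)-\zeta(w-x)$ has a pole at $x=0$. The iterates at $x=0$ are nevertheless regular:
\[
1,\quad 0,\quad -\wp,\quad \wp',\quad\dots
\]
In the trivialization of $F$ by $z$, their leading terms are $(1-j)z^{j-1}$. They span $W$ with the single relation $\sigma^{(1)}(0)=0$, as Theorem~\ref{thm:hooks}b) predicts.

Now let $\varphi:C\to E$ be a finite map from a smooth curve to an elliptic curve. Let $\alpha$, with polar divisor $Z$, represent a generator of $\varphi^*H^1(E,\cO)$. The cover is \emph{tangential} \cite{TV} if $Z$ can be taken to be a single point $p$.

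We recall three facts from Atiyah \cite{At}. Indecomposable bundles on $E$ of positive degree have $h^1=0$, and those of negative degree have $h^0=0$. Those of degree zero are the $A_m\otimes\eta$ with $\eta\in\operatorname{Pic}^0E$. Here $A_m$ is an iterated extension of $m$ copies of $\cO_E$ with $h^0=h^1=1$.

\begin{prop}
Let $F$ be a vector bundle of rank $r$ on $C$.

\noindent a) For each $\eta$ and $m$, at most $r\deg Z$ indecomposable summands of $\varphi_*F$ are isomorphic to $A_m\otimes\eta$ or $A_{m+1}\otimes\eta$.

\noindent b) If the cover is tangential and $F$ is a line bundle of degree $g-1$, then
\[
\varphi_*F\cong\bigoplus_{\eta}\bigoplus_iA_{a_i(\eta)+b_i(\eta)+1}\otimes\eta ,
\]
where $a_i(\eta),b_i(\eta)$ are the vanishing orders attached to $F\otimes\varphi^*\eta^{-1}$.
\end{prop}

\begin{proof}
By the projection formula, the exponents of $F$ are those of $\varphi_*F$ along the flow on $E$. A summand of non-zero degree has constant $h^1$ along the flow. So it contributes only infinite exponents, and does so exactly when its degree is negative. A summand $A_m\otimes\eta$ with $\eta\ne\cO_E$ contributes nothing.

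For $\cO_E$ we have $M_0=0$ and $Q_0=R/(x)$. Hence for $A_m$ the module $Q_0$ has length $m$, and it is cyclic since $h^1=1$. So the obstruction partition of $F\otimes\varphi^*\eta^{-1}$ lists the ranks of the summands $A_m\otimes\eta$ of $\varphi_*F$. Part a) now follows from Theorem~\ref{thm:gordon}.

In b) all exponents are finite, by Theorem~\ref{thm:hooks}a). So no summand has negative degree. As $\deg\varphi_*F=\chi(F)=0$, all summands have degree zero, and Theorem~\ref{thm:hooks}a) gives their ranks.
\end{proof}

For instance, let $C$ be hyperelliptic, tangential at a Weierstrass point $p$, and let $F=\cO((g-1)p)$. Both sequences of vanishing orders consist of $g-1,g-3,\dots$, so $\varphi_*F$ has the direct summand
\[
A_{2g-1}\oplus A_{2g-5}\oplus\cdots .
\]
Its rank is $g(g+1)/2$, which accounts for the known bound $\deg\varphi\ge g(g+1)/2$ of \cite{TV}.

\appendix
\section{Standard facts on deformations}\label{app}

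Let $s$ be a section of $F$. First order deformations of the pair $(F,s)$, in which $F$ moves by tensoring with line bundles, are described by the hypercohomology group $\mathbb H^1$ of the complex $\cO\xrightarrow{s}F$; see \cite{We} and \cite[App.~A]{FRZ}. On the covering $(U_0,U_1)$, a cocycle consists of a function $\alpha$ on the overlap and sections $\dot f_0,\dot f_1$ with $\dot f_1-\dot f_0=\alpha s$. For $F_x(kZ)$ this relation is \eqref{cocycle}, with $\dot f_i=\partial_xf_i$. A class $[\alpha]$ lifts to $\mathbb H^1$ exactly when $[\alpha s]=0$ in $H^1(C,F)$, that is, when $s$ has obstruction order at least $2$.

To justify facts d) and e) of Section~\ref{sec2}, choose $k'>k$ with $H^1(C,F(k'Z))=0$. By Grauert's theorem \cite[Ch.~III]{BS}, $M_{k'}$ is free and its formation commutes with base change. The polar part map $M_{k'}\to R^{N(k'-k)}$ then has kernel $M_k$ and cokernel $Q_k$. It also computes the cohomology of $\cF(kZ)$ over every $R_m$.

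Put this map in Smith normal form and discard the unit entries. What remains is a diagonal matrix with $h^0(F(kZ))$ columns and $h^1(F(kZ))$ rows. Its non-zero entries are the $x^{\ell_i}$ with $\ell_i$ finite. The sections which lift modulo $x^m$ are spanned by the basis vectors whose column vanishes modulo $x^m$. The linear forms on $H^1(C,F(kZ))$ which extend to $R_m$-linear maps $Q_k/x^mQ_k\to R_m$ are described in the same way by the rows. Their numbers are $\chi(F(kZ))+c_k(m)$ and $c_k(m)$.

Modulo $x^m$ the function $e^{x\alpha}$ is meromorphic. So the component $f_1$ identifies the sections of $\cF$ with arbitrary poles on $Z$ with $W\otimes R_m$. The sequence of polar parts then gives $H^0=\Gamma_k(m)$ and
\[
Q_k/x^mQ_k=(\cH\otimes R_m)\big/\big(W\otimes R_m+e^{x\alpha}(\cH_k\otimes R_m)\big).
\]
Comparing the two descriptions proves \eqref{dims}.

Finally, Kashiwara's lemma \cite[\S1.6]{HTT} is used in the following form. Let $x$ and $\nabla$ be operators on a complex vector space $T$, with $[\nabla,x]=1$ and $x$ locally nilpotent. Then the natural map $\C[\nabla]\otimes\ker x\to T$ is an isomorphism. Since $x\nabla^jt=-j\nabla^{j-1}t$ for $t\in\ker x$, the operator $x$ is surjective.

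\begin{thebibliography}{99}
\bibitem{AvM} M. Adler, P. van Moerbeke, \emph{Birkhoff strata, B\"acklund transformations, and regularization of isospectral operators}, Adv. Math. {\bf 108} (1994), 140--204.
\bibitem{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) {\bf 7} (1957), 414--452.
\bibitem{BS} C. B\u anic\u a, O. St\u an\u a\c sil\u a, \emph{Algebraic Methods in the Global Theory of Complex Spaces}, Wiley, 1976.
\bibitem{BN} D. Ben-Zvi, T. Nevins, \emph{$\mathcal D$-bundles and integrable hierarchies}, arXiv:math/0603720.
\bibitem{BV} Ch. Birkenhake, P. Vanhaecke, \emph{The vanishing of the theta function in the KP direction: a geometric approach}, arXiv:math/0110193.
\bibitem{BF} A. Buryak, B. L. Feigin, \emph{Homogeneous components in the moduli space of sheaves and Virasoro characters}, arXiv:1111.6422.
\bibitem{EH} D. Eisenbud, J. Harris, \emph{Limit linear series: basic theory}, Invent. Math. {\bf 85} (1986), 337--371.
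\bibitem{FRZ} G. Falqui, C. Reina, A. Zampa, \emph{Krichever maps, Fa\`a di Bruno polynomials, and cohomology in KP theory}, preprint SISSA 37/97/FM (1997).
\bibitem{Fay} J. Fay, \emph{On the even-order vanishing of Jacobian theta functions}, Duke Math. J. {\bf 51} (1984), 109--132.
\bibitem{Go} B. Gordon, \emph{A combinatorial generalization of the Rogers--Ramanujan identities}, Amer. J. Math. {\bf 83} (1961), 393--399.
\bibitem{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, \emph{$D$-Modules, Perverse Sheaves, and Representation Theory}, Birkh\"auser, 2008.
\bibitem{KS} G. Kempf, F.-O. Schreyer, \emph{A Torelli theorem for osculating cones to the theta divisor}, Compositio Math. {\bf 67} (1988), 343--353.
\bibitem{Na1} A. Nakayashiki, \emph{Structure of Baker--Akhiezer modules of principally polarized abelian varieties, commuting partial differential operators and associated integrable systems}, Duke Math. J. {\bf 62} (1991), 315--358.
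\bibitem{Na2} A. Nakayashiki, \emph{Tau function approach to theta functions}, arXiv:1504.01186.
\bibitem{NOS} A. Nakayashiki, S. Okada, Y. Shigyo, \emph{On the expansion coefficients of KP tau function}, arXiv:1704.03659.
\bibitem{Pf} N. Pflueger, \emph{Special divisors on marked chains of cycles}, arXiv:1603.07364.
\bibitem{Ro} M. Rothstein, \emph{Connections on the total Picard sheaf and the KP hierarchy}, Acta Appl. Math. {\bf 42} (1996), 297--308.
\bibitem{SW} G. Segal, G. Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES {\bf 61} (1985), 5--65.
\bibitem{TV} A. Treibich, J.-L. Verdier, \emph{Solitons elliptiques}, in: The Grothendieck Festschrift III, Birkh\"auser, 1990, 437--480.
\bibitem{We} G. Welters, \emph{Polarized abelian varieties and the heat equations}, Compositio Math. {\bf 49} (1983), 173--194.
\bibitem{Wi} G. Wilson, \emph{Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent. Math. {\bf 133} (1998), 1--41.
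\end{thebibliography}

\end{document}
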